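\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\ee}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\pp}{\partial}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Qc}{\mathcal{Q}}
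\newcommand{\Uc}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tv}{\widetilde{v}}

\begin{document}

\title[Stochastic Primitive Equations]{The critical rotation rate for the stochastic primitive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the viscous primitive equations are driven by a white-in-time noise that does not depend on depth, stationary two-dimensional Navier-Stokes turbulence is an exact solution at every rotation rate. We determine how fast the rotation must be to make this solution linearly stable to three-dimensional perturbations. For every smooth noise with a subexponential lower bound on its Fourier coefficients, the critical rate is $\nu^{-1/2+o(1)}$ as the viscosity $\nu$ tends to zero. Equivalently, the critical Rossby number is $\mathrm{Re}^{o(1)}$. Below this threshold, on a set of rotation rates of measure $\nu^{-1/2+o(1)}$, the untruncated equations have a positive Lyapunov exponent of size $\nu^{-1/2+o(1)}$. The proof combines a normal form of arbitrary order, a sum rule obtained by making the rotation rate complex, and a probabilistic estimate that excludes cancellation.
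\end{abstract}

\maketitle

\section{Introduction}
The primitive equations (PE) govern a thin rotating layer of fluid in hydrostatic balance, and they underlie most models of the large-scale ocean and atmosphere. We study them without temperature, on $\Tb^3=\Rb^3/\Zb^3$, and with additive noise:
\begin{subequations}\label{PE}
\begin{align}
&\pp_tv+v\cdot\nabla_hv+w\pp_zv+\alpha Jv+\nabla_hP=\nu\Delta v+\sigma\pp_tW,\\
&\pp_zP=0,\qquad \nabla_h\cdot v+\pp_zw=0.
\end{align}
\end{subequations}
The horizontal velocity $v$ is even in $z$, the vertical velocity $w$ is odd, $Jv=v^\perp=(-v_2,v_1)$, and $\alpha\in\Rb$ is the rotation rate.

Strong solutions are global in the deterministic case \cite{CT} and in the stochastic case \cite{GH}, and invariant measures were constructed in \cite{GKVZ}. Lin, Liu and Martinez \cite{LLM} began the study of how rotation affects the long-time statistics. They proved convergence on finite time intervals, as $\alpha\to\infty$ with $\nu$ fixed, to a limit resonant system, and they showed that this system is mixing. Uniqueness of the invariant measure for the PE has since been obtained for non-degenerate noise \cite{Ag} and for saturating noise of finite rank \cite{LLL}, by arguments in which rotation plays no role. These results leave open how large $\alpha$ must be for the limit system to predict the long-time dynamics, and what happens when it is smaller.

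We answer this question, at the level of Lyapunov exponents, for noise that is \emph{barotropic}, that is, independent of $z$. The stationary solution $u_\nu$ of the 2D stochastic Navier-Stokes equations then solves \eqref{PE} for every $\alpha$. Infinitesimal \emph{baroclinic} perturbations, those with zero vertical mean, obey
\begin{align}\label{lin}
\pp_t\tv+u_\nu\cdot\nabla_h\tv+\tv\cdot\nabla_hu_\nu+\alpha J\tv=\nu\Delta\tv .
\end{align}
In the limit system of \cite{LLM} the stretching term is replaced by $\frac12(\nabla_h^\perp\cdot u_\nu)\tv^\perp$, which does no work. Baroclinic motion therefore decays there, in accordance with the Taylor-Proudman principle. Let $\lambda(\nu,\alpha)$ be the top Lyapunov exponent of \eqref{lin}, and define the critical rotation rate
\[
\alpha_c(\nu)=\sup\{|\alpha|:\lambda(\nu,\alpha)\geq0\}.
\]
Let $\Ec$ be the mean rate at which the noise injects energy. Our result can be stated informally as follows.

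\medskip
\noindent{\bf Main Theorem}. {\it Fix a smooth barotropic noise whose Fourier coefficients have a subexponential lower bound. Then, as $\nu\to0$,
\[
\alpha_c(\nu)=\nu^{-1/2+o(1)}\qquad\text{and}\qquad\sup_\alpha\lambda(\nu,\alpha)=\nu^{-1/2+o(1)}.
\]
Moreover, the unstable rotation rates satisfy the sum rule}
\[
\int_\Rb\max\{\lambda(\nu,\alpha),0\}\,d\alpha\geq\Big(\frac\pi8-o(1)\Big)\frac{\Ec}{\nu}.
\]

The root mean square of $u_\nu$ is of order $\nu^{-1/2}$ \cite[Chapter 5]{KS}. Thus the Reynolds number is $\mathrm{Re}\sim\nu^{-3/2}$, and the critical Rossby number is $\mathrm{Re}^{o(1)}$. The size of the exponent is the inverse Kolmogorov time, as predicted for turbulent flows by Ruelle \cite{Ru79}. The instability also produces unstable manifolds of three-dimensional solutions of the nonlinear system (Corollary \ref{c.main}). We do not decide whether a prescribed rate such as $\alpha=0$ is unstable, and we do not construct a second invariant measure.

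For the rotating 3D Navier-Stokes equations with a steady depth-independent force, Gallet \cite{Ga} proved that sufficiently fast rotation makes the flow exactly two-dimensional. His bound on the critical Rossby number is one-sided, and the location of the threshold was studied numerically in \cite{SG}. Those equations support slow inertial waves that are absent from \eqref{lin}, so their threshold need not be the one found here.

Instability of a turbulent state requires a lower bound on a Lyapunov exponent, and few such bounds are available. Positive exponents are known for finite-dimensional models \cite{CZH,BPS,HS}. For the full 2D Navier-Stokes equations they were recently obtained when a single mode is forced, so that the base flow is a shear \cite{NU}, and for weak noise near an attracting equilibrium \cite{SA}. For linear equations driven by the Navier-Stokes flow with non-degenerate noise, Hairer, Punshon-Smith, Rosati and Yi \cite{HPRY} proved a finite, negative lower bound. We know of no earlier proof of positivity at all small viscosities for an untruncated fluid equation linearized about the stationary flow of a general fixed noise.

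For stability, we average the strain out of \eqref{lin} to arbitrary order in $1/\alpha$. The obstruction is that viscosity does not commute with the normal form. We absorb this error by weighting the energy with the vorticity and its derivatives, which makes the enstrophy dissipation of the base flow available.

For instability, we start from the $2\times2$ system that \eqref{lin} induces along particle paths, as in short-wave stability theory \cite{FV,LH}. It is a Zakharov-Shabat system in which $\alpha$ is the spectral parameter and the strain is the potential. The trace formula for such systems \cite{FT} relates the integral of the growth rate over $\alpha$ to the mean square strain, which is fixed by the energy balance. We prove a viscous version by Herman's subharmonicity method \cite{He} (see also \cite{AB}), expanding about the limit resonant system at $\alpha=\mi\infty$. This works on a long but finite time interval, during which particles nearly conserve their vorticity.

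Growth on consecutive intervals could still cancel, as it does in dynamo theory. We show that the noise prevents this. The idea that non-degenerate noise reseeds growth is due to \cite{HPRY}; we need it pointwise in space and with a very small loss. It holds in that form because the sign of the stretching term in \eqref{lin} is opposite to that of a Lie derivative, so that variations of $u_\nu$ generate all matrix-valued multiplication operators.

Section \ref{s.pre} contains the setting and the precise statements. Stability is proved in Section \ref{s.stab}, the finite-time sum rule in Section \ref{s.sum}, and the absence of cancellation in Section \ref{s.canc}. Section \ref{s.final} completes the proofs. The appendices collect auxiliary lemmas and bounds on the base flow.

\section{Mathematical Preliminaries}\label{s.pre}
Let $\{e_k\}_{k\in\Zb^2\setminus\{0\}}$ be the usual real orthonormal basis of divergence-free, mean-zero fields on $\Tb^2$. Thus $e_k$ is $\sqrt2\,k^\perp/|k|$ times $\sin(2\pi k\cdot x)$ or $\cos(2\pi k\cdot x)$. We take
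\[
\sigma W=\sum_kq_ke_kW_k,\qquad \Ec=\frac12\sum_kq_k^2,
\]
where the $W_k$ are independent Brownian motions and the $q_k\geq0$ do not depend on $\nu$ or $\alpha$. We use two conditions.
\begin{itemize}
\item[(N1)] $\sum_k|k|^{j}q_k^2<\infty$ for every $j$.
\item[(N2)] For every $\theta>0$ there is $c_\theta>0$ such that $q_k\geq c_\theta\exp(-|k|^\theta)$ for all $k$.
\end{itemize}
An example is $q_k=\exp(-\log^2|k|)$. No homogeneity or isotropy is required. Condition (N1) is assumed throughout, and (N2) is needed only from Section \ref{s.canc} on.

Let $u_\nu(t)$, $t\in\Rb$, be an ergodic stationary solution of the 2D Navier-Stokes equations with viscosity $\nu$ and this noise. Under (N2) its law is unique \cite{KS}. The Coriolis force $\alpha Ju_\nu$ is a gradient, so $u_\nu$ solves \eqref{PE}. By the subadditive ergodic theorem, the $L^2$ operator norm of the propagator of \eqref{lin} on baroclinic fields has an almost sure, deterministic growth rate $\lambda(\nu,\alpha)\in[-\infty,\infty)$. We write $\lambda^+=\max\{\lambda,0\}$.

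\begin{theorem}\label{t.main}
Assume {\rm(N1)} and let $\delta>0$.
\begin{itemize}
\item[(i)] For all sufficiently small $\nu$ we have $\sup_\alpha\lambda(\nu,\alpha)\leq\nu^{-1/2-\delta}$, and
\[
\lambda(\nu,\alpha)\leq-2\pi^2\nu\qquad\text{whenever }|\alpha|\geq\nu^{-1/2-\delta}.
\]
\item[(ii)] If {\rm(N2)} holds, then $\displaystyle\liminf_{\nu\to0}\ \nu\int_\Rb\lambda^+(\nu,\alpha)\,d\alpha\geq\pi\Ec/8$.
\item[(iii)] If {\rm(N2)} holds, then for all sufficiently small $\nu$ the set
\[
\Uc_\nu=\{\alpha:\lambda(\nu,\alpha)\geq\nu^{-1/2+\delta}\}
\]
has Lebesgue measure at least $\nu^{-1/2+\delta}$. In particular, $\log\alpha_c(\nu)/\log(1/\nu)\to1/2$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{c.main}
Assume {\rm(N1)} and {\rm(N2)}. Let $0<\delta<1/2$, let $\nu$ be sufficiently small, and let $\alpha\in\Uc_\nu$. Almost surely, the solution $u_\nu$ of \eqref{PE} has a local unstable manifold in $H^1(\Tb^3)$ of dimension at least $\nu^{-3/4+\delta}$. It carries solutions of \eqref{PE} that depend on $z$ and converge exponentially to $u_\nu$ as $t\to-\infty$.
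\end{corollary}

We work in the fluctuation-dissipation scaling. Set
\[
\ee=\nu^{3/2},\qquad a=\nu^{1/2}\alpha,\qquad u(t)=\nu^{1/2}u_\nu(\nu^{1/2}t).
\]
From now on $\nabla$ and $\Delta$ act on $\Tb^2$. With $B(u)$ the Leray projection of $u\cdot\nabla u$, and with a rescaled Wiener process,
\begin{align}\label{NS}
du+B(u)\,dt=\ee\Delta u\,dt+\sqrt\ee\,\sigma dW .
\end{align}
Let $\Fc_t$ be the filtration generated by $u$ and the increments of $W$. Let $\Phi(t,r)$ be the propagator of
\begin{align}\label{b}
\pp_tb+u\cdot\nabla b+(\nabla u+aJ)b=\ee\Delta b,\qquad b:\Tb^2\to\Rb^2,
\end{align}
where $(\nabla u)_{ij}=\pp_ju_i$. No constraint is placed on the divergence or the mean of $b$. Let $\Lambda(a)$ be the top exponent of $\Phi$ in $L^2$. On the vertical mode $\cos(2\pi nz)$, $n\geq1$, equation \eqref{lin} becomes \eqref{b} with the additional damping $4\pi^2n^2\ee$. Therefore
\begin{align}\label{scale}
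\lambda(\nu,\alpha)=\nu^{-1/2}\big(\Lambda(a)-4\pi^2\ee\big).
\end{align}

As in \cite{LLM}, we identify $\Rb^2$ with $\mathbb C$. Put $\beta=b_1+\mi b_2$, and define the vorticity and the strain by
\[
\om=\pp_1u_2-\pp_2u_1,\qquad s=\tfrac12(\pp_1+\mi\pp_2)(u_1+\mi u_2).
\]
Then $\|s\|=\frac12\|\om\|$, so Lemma \ref{l.bounds} gives $\Eb\|s\|^2=\Ec/4$. Equation \eqref{b} reads
\begin{align}\label{beta}
\pp_t\beta+u\cdot\nabla\beta=-\mi(a+\om/2)\beta-s\bar\beta+\ee\Delta\beta .
\end{align}

\subsection*{Convention}
We write $\|\cdot\|$ for the $L^2$ norm and $|\cdot|$ for the operator norm of a matrix. The $H^6$ norm is normalized to dominate the $C^4$ norm. Constants $c,C$ do not depend on $\ee$, on $a$, or on the parameter $M$ used below, and $\ee$ is always sufficiently small. For random variables, $Z\prec1$ means that $\Eb|Z|^p=O(\ee^{-\delta})$ for all $p,\delta>0$.

\section{Stability above the critical rate}\label{s.stab}
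The main result of this section is the following.

\begin{theorem}\label{t.stab}
Let $\delta>0$. If $\ee$ is sufficiently small and $|a|\geq\ee^{-\delta}$, then $\Lambda(a)\leq2\ee$.
\end{theorem}

\subsection{The normal form}
Let $R_{ij}=\pp_i\pp_j\Delta^{-1}$, with $R_{ij}1=0$. Let $\Ac$ be the set of expressions obtained from $\om$ by finitely many complex linear combinations, products, and applications of $R_{ij}$ and $\sqrt\ee\,\pp_i$, with coefficients independent of $\ee$. It contains $s$ and the entries of $\nabla u$.

Each $f\in\Ac$ is a polynomial map of $\om$, whose derivatives we denote by $f'$ and $f''$. With $\zeta_k=q_k\nabla^\perp\cdot e_k$, define
\[
\Dc f=f'(\ee\Delta\om-u\cdot\nabla\om)+u\cdot\nabla f,\qquad f^{(1)}_k=f'(\zeta_k),\qquad f^{(2)}=\frac12\sum_kf''(\zeta_k,\zeta_k),
\]
and $\Gc=\Dc+\ee\Delta$. It\^o's formula gives
\begin{align}\label{ito}
df+u\cdot\nabla f\,dt=(\Dc f+\ee f^{(2)})\,dt+\sqrt\ee\sum_kf_k^{(1)}dW_k .
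\end{align}

\begin{lemma}\label{l.alg}
The operators $\Dc$ and $\Gc$ map $\Ac$ to itself. Given a finite subset of $\Ac$, there is an integer $j_0$ such that each $f$ in the subset satisfies
\begin{gather}
\|f\|_\infty+\sum_k\|f^{(1)}_k\|_\infty+\|f^{(2)}\|_\infty\leq C\varrho^C,\label{sup}\\
\big\||b|\nabla f\big\|\leq C\varrho^C\Big(\|b\|_{H^1}+\sum_{j=0}^{j_0}\ee^{j/2}\big\||b|\nabla^{j+1}\om\big\|\Big)\quad\text{for all }b\in H^1,\label{wt}
\end{gather}
where $\varrho=\log(1/\ee)+\max_{j\leq j_0}\ee^{j/2}\|\nabla^j\om\|_\infty$.
\end{lemma}

\begin{proof}
The operator $\Dc$ obeys the Leibniz rule, and
\[
\Dc\om=\ee\Delta\om,\qquad\Dc\pp_if=\pp_i\Dc f-\pp_iu\cdot\nabla f,\qquad \Dc R_{ij}f=R_{ij}\Dc f+[u\cdot\nabla,R_{ij}]f.
\]
For the commutator we use a div-curl argument familiar from the time regularity of particle paths \cite{Se}. Put $U_j=u\cdot\nabla\pp_j\Delta^{-1}f$ and $Z_{ij}=\pp_iu_kR_{kj}f$, summing over repeated indices. Then $\pp_iU_j=u\cdot\nabla R_{ij}f+Z_{ij}$. Inserting this in the identity $\pp_iU_j=R_{ij}\pp_lU_l+R_{il}(\pp_lU_j-\pp_jU_l)$ gives
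\[
[u\cdot\nabla,R_{ij}]f=R_{ij}Z_{ll}+R_{il}(Z_{lj}-Z_{jl})-Z_{ij}\in\Ac .
\]

For the estimates, move all derivatives onto $\om$ and induct on the number of products and operators $R=R_{ij}$. A Littlewood-Paley decomposition, split at frequency $1/\ee$, gives
\[
\|Rf\|_\infty\leq C\log(1/\ee)\|f\|_\infty+C\ee\|\nabla f\|_\infty .
\]
This and (N1) prove \eqref{sup}.

The bound \eqref{wt} holds for the scaled derivatives of $\om$ and passes to products. To pass it through $R$, write $f_h=f(\cdot-h)$. The identity $b(f_h-f)=(bf)_h-bf-f_h(b_h-b)$ shows that
\[
\|b(f_h-f)\|\leq|h|\big(\||b|\nabla f\|+2\|f\|_\infty\|\nabla b\|\big).
\]
The dyadic piece of $\nabla R$ at frequency $2^j$ is convolution with $2^{3j}\chi(2^jh)$, where $\chi$ is a Schwartz function of mean zero. We apply the last inequality to the pieces with $2^j\leq1/\ee$, and bound the others by $C2^{-j}\|\nabla^2f\|_\infty$. The result is
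\[
\big\||b|\nabla Rf\big\|\leq C\log(1/\ee)\big(\||b|\nabla f\|+\|f\|_\infty\|\nabla b\|\big)+C\ee\|\nabla^2f\|_\infty\|b\|,
\]
which closes the induction.
\end{proof}

We use this lemma in the following way. Let $\ell$ be any fixed positive power of $1/\ee$, and consider finitely many instances of \eqref{sup} and \eqref{wt}. Stop when the largest of the corresponding $\varrho$ reaches a small enough power of $1/\ee$. By Lemma \ref{l.bounds}(iii), this stopping time $\tau\geq0$ satisfies
\begin{align}\label{stop}
C\varrho^C\leq\ell\ \text{ on }[0,\tau),\qquad\Pb(\tau\leq1/\ee)=O(\ee^N)\ \text{ for every }N.
\end{align}

For $m,\beta\in\mathbb C$ with $|m|<1$, define
\[
Q(m,\beta)=\frac{|\beta+m\bar\beta|^2}{1-|m|^2}.
\]
This quantity is conserved by the ordinary differential equations
\begin{align}\label{ric}
\dot\beta=-\mi(a+\om/2)\beta-s\bar\beta,\qquad\dot m=s-\mi(2a+\om)m-\bar sm^2 .
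\end{align}
Indeed, $\beta+m\bar\beta$ has logarithmic derivative $-\mi(a+\om/2)-m\bar s$, and $1-|m|^2$ has logarithmic derivative $-2\operatorname{Re}(m\bar s)$. We solve the Riccati equation approximately, with $\Gc$ in place of the time derivative. Define $m_j\in\Ac$ by
\[
2\mi m_1=s,\qquad 2\mi m_{j+1}=-\Gc m_j-\mi\om m_j-\bar s\sum_{i=1}^{j-1}m_im_{j-i}.
\]
Then $m=\sum_{j=1}^na^{-j}m_j$ satisfies
\begin{align}\label{nf}
\Gc m=s-\mi(2a+\om)m-\bar sm^2+\mathsf r,\qquad\mathsf r=\sum_{j=n}^{2n}a^{-j}\mathsf r_j,\quad\mathsf r_j\in\Ac .
\end{align}

\subsection{Proof of Theorem \ref{t.stab}}
Fix $n\geq3/\delta$, and let $j_0$ be such that \eqref{wt} holds for $m_1,\dots,m_n$. Set
\[
\ell=\ee^{-\delta/(j_0+3)},\qquad\theta_j=\ee^j|\nabla^j\om|^2,\qquad\kappa_j=\ell^{-2j-2},\qquad\Theta=1+\sum_{j=0}^{j_0}\kappa_j\theta_j .
\]
Choose $\tau$ as in \eqref{stop} for these instances of \eqref{wt}, and for \eqref{sup} applied to the $m_j$, the $\mathsf r_j$, and $\theta_j$, $\ee^{j/2}\nabla^{j+1}u$ with $j\leq j_0$. Before time $\tau$ we have $|m|+|\Theta-1|\leq C/\ell$. Hence
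\[
\Qc=\int_{\Tb^2}\Theta\,Q(m,\beta)\,dx
\]
lies between $\frac12\|b\|^2$ and $2\|b\|^2$. We compare its drift with the dissipation
\[
\Nc=\ee\|\nabla b\|^2+\sum_{j=0}^{j_0}\kappa_j\int\theta_{j+1}|b|^2dx .
\]

\subsubsection*{Step 1: The drift of $\Qc$}
By \eqref{beta}, \eqref{ito}, \eqref{nf}, incompressibility, and the conservation of $Q$ under \eqref{ric}, the drift equals
\begin{align}\label{drift}
\int\Big(\ee\Theta\,\pp_\beta Q\cdot\Delta\beta+\Theta\,\pp_mQ\cdot(\mathsf r-\ee\Delta m)+Q\,\Dc\Theta\Big)dx+O(\ee/\ell)\|b\|^2 .
\end{align}
Here $\pp_\beta$ and $\pp_m$ are real gradients. The last term collects the It\^o corrections, which are bounded by \eqref{sup}. Differentiating the vorticity equation gives
\[
\Dc\theta_j\leq\ee\Delta\theta_j-2\theta_{j+1}+C\ell\sum_{i=1}^j\theta_i .
\]
We also have $\ee|\nabla\theta_j|^2\leq4\theta_j\theta_{j+1}\leq4\ell\theta_{j+1}$, and $\ell\kappa_j\leq\kappa_{i-1}/\ell$ for $1\leq i\leq j$. It follows that
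\[
\Dc\Theta\leq\ee\Delta\Theta-\frac32\sum_{j=0}^{j_0}\kappa_j\theta_{j+1},\qquad\ee\big\||b|\nabla\Theta\big\|^2\leq\frac C\ell\,\Nc .
\]
Now integrate the three Laplacians by parts. The principal term is $-2\ee\sum_i\int\Theta\,Q(m,\pp_i\beta)$. All the other terms so produced are bounded by
\[
\frac\ee2\|\nabla b\|^2+C\ee\big\||b|\nabla m\big\|^2+C\ee\big\||b|\nabla\Theta\big\|^2 .
\]
Thus \eqref{drift} is at most
\[
-\Nc+C\ee\big\||b|\nabla m\big\|^2+C\big(\ee/\ell+\|\mathsf r\|_\infty\big)\|b\|^2 .
\]
Since $|a|\geq\ell^{j_0+3}$, inequality \eqref{wt} yields
\[
\ee\big\||b|\nabla m\big\|^2\leq\frac{C\ell^2}{a^2\kappa_{j_0}}(\Nc+\ee\|b\|^2)\leq\frac C{\ell^2}(\Nc+\ee\|b\|^2).
\]
Finally, $\|\mathsf r\|_\infty\leq C\ell|a|^{-n}=o(\ee)$. The drift of $\Qc$ is therefore at most $\ee\Qc$ before time $\tau$. For $\Fc_0$-measurable $b(0)$ we conclude that
\begin{align}\label{block}
\Eb\big[\one_{\tau>1/\ee}\|b(1/\ee)\|^2\,\big|\,\Fc_0\big]\leq4e\|b(0)\|^2 .
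\end{align}

\subsubsection*{Step 2: Iteration}
Fix a deterministic $b(0)\neq0$. Call the interval $I_i=[i/\ee,(i+1)/\ee]$ regular if the corresponding time shift of $\{\tau>1/\ee\}$ occurs. Let $Y_i$ be the factor by which $\|b\|^2$ changes over $I_i$ if $I_i$ is regular, and let $Y_i=1$ otherwise. By \eqref{block}, $e^{-3i}Y_0\cdots Y_{i-1}$ is a non-negative supermartingale, so it is almost surely bounded.

On an irregular interval, $\log\|b\|$ increases by at most $\int_{I_i}\|\nabla u\|_\infty dt$. These contributions form a stationary sequence. By \eqref{stop} and Lemma \ref{l.bounds}, its Birkhoff limit $Z$ has $\Eb Z=o(1)$. Hence
\[
\limsup_{t\to\infty}t^{-1}\log\|b(t)\|\leq\ee(3/2+Z)\quad\text{almost surely}.
\]
If $\Lambda(a)>-\infty$, the vectors that grow at a rate below $\Lambda(a)$ form a proper closed subspace, by the multiplicative ergodic theorem for compact cocycles \cite{Ru82}. So, almost surely, some member of a fixed orthonormal basis grows at rate $\Lambda(a)$. Taking expectations gives $\Lambda(a)\leq2\ee$.\qed

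\section{A sum rule on finite time horizons}\label{s.sum}
Given $u$, let $X$ solve $dX_t=u(t,X_t)dt+\sqrt{2\ee}\,d\mathsf B_t$, where $\mathsf B$ is an independent planar Brownian motion. Let $p(t,x;r,y)$ be its transition density from $(r,y)$ to $(t,x)$. Define
\[
\pp_tA(t,r)=-(\nabla u(t,X_t)+aJ)A(t,r),\qquad A(r,r)=I .
\]
By It\^o's formula, the kernel of $\Phi(t,r)$ is
\begin{align}\label{FK}
K(t,x;r,y)=p(t,x;r,y)\,\Eb\big[A(t,r)\,\big|\,u,\ X_r=y,\ X_t=x\big].
\end{align}
Put $U(r,t)=\int_r^t\|\nabla u\|_\infty dt'$. For real $a$ we have $|e^{aJ(t-r)}A(t,r)-I|\leq e^{U(r,t)}-1$. Consequently
\begin{align}\label{Kp}
|K|\leq e^{U(r,t)}p,\qquad\text{and}\qquad|K|\geq p/2\ \text{ if }U(r,t)\leq1/3 .
\end{align}
Since $p$ has integral one in each space variable, $\Phi(t,r)$ has norm at most $e^{U(r,t)}$ on $L^\infty$. We measure growth along the particle by
\[
g_a(r,t)=\log\frac{|K(t,X_t;r,X_r)|}{p(t,X_t;r,X_r)}\leq U(r,t).
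\]

In this section $X_0$ is uniform and independent of $(u,W)$. The same is then true of every $X_t$. Set $T=\lceil\ee^{-1/8}\rceil$.

\begin{theorem}\label{t.sum}
There is an event $G$, determined by $(u|_{[0,T]},X_0,X_T)$ and not depending on $a$, such that $\Pb(G^c)\leq CT^{-1/2}$ and the function $\bar g(a)=T^{-1}\Eb[\one_G\,g_a(0,T)]$ satisfies
\[
\liminf_{\ee\to0}\int_{|a|\leq\ee^{-1/50}}\bar g^+(a)\,da\geq\frac{\pi\Ec}8 .
\]
\end{theorem}

\begin{proof}
Let $\ell=\ee^{-1/150}$, so that $\ell^4\leq T^{1/2}$. Take $m$ as in \eqref{nf} with $n=2$. Choose $\tau$ as in \eqref{stop} for $\om$, $s$, $\Gc s$, the $m_j$, the $\sqrt\ee\nabla m_j$ and the $\mathsf r_j$. Put $\Omega_1=\{\tau>T\}$. For $f\in\Ac$ write $f_t=f(t,X_t)$. By \eqref{ito},
\begin{align}\label{itoX}
df_t=(\Gc f+\ee f^{(2)})dt+\sqrt{2\ee}\,\nabla f\cdot d\mathsf B_t+\sqrt\ee\sum_kf_k^{(1)}dW_k .
\end{align}

\subsubsection*{Step 1: Complex rotation rates}
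For $a\in\mathbb C$, let
\[
\dot\varphi=-s_t\chi,\qquad\dot\chi=\mi(2a+\om_t)\chi-\bar s_t\varphi,\qquad(\varphi_0,\chi_0)=(1,0).
\]
This is the equation for $A$ in the coordinates $b_1\pm\mi b_2$, with a scalar factor removed. Precisely, for $\mathsf e=(1,-\mi)/\sqrt2$,
\[
\bar{\mathsf e}\cdot A(T,0)\mathsf e=\exp\Big(-\mi aT-\frac\mi2\int_0^T\om_t\,dt\Big)\varphi_T(a).
\]
Let $\Eb'$ denote conditional expectation given $(u,X_0,X_T)$, and define
\[
F(a)=\Eb'\big[e^{-\mi\vartheta}\varphi_T(a)\big],\qquad\vartheta=\frac12\int_0^T(\om_t-\om_0)\,dt .
\]
By \eqref{FK}, $\log|F(a)|\leq g_a(0,T)$ for real $a$. The function $F$ is entire. It is bounded on $\operatorname{Im}a\geq0$, where $|\varphi_T|\leq\exp\int_0^T|s_t|dt$. Poisson's inequality for the subharmonic function $\log|F|$ gives
\begin{align}\label{poisson}
\int_\Rb\frac{T^4}{T^4+a^2}\log|F(a)|\,da\geq\pi T^2\log|F(\mi T^2)| .
\end{align}

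\subsubsection*{Step 2: The value at $a=\mi T^2$}
At this point,
\[
\varphi_t-1=\iint_{0<t''<t'<t}s_{t'}\bar s_{t''}\exp\Big(-2T^2(t'-t'')+\mi\int_{t''}^{t'}\om_r\,dr\Big)\varphi_{t''}\,dt''dt'.
\]
On $\Omega_1$ this gives $\sup_{t\leq T}|\varphi_t-1|\leq\ell^2/T$. We make three replacements in the resulting formula for $T^2(\varphi_T-1)$. Replacing $\varphi_{t''}$ by $1$ costs $C\ell^4$, and dropping the phase costs $C\ell^3/T$. By \eqref{itoX},
\[
\Eb\,\one_{\Omega_1}|s_{t'}-s_{t''}|\leq C\ell\big(|t'-t''|^{1/2}+|t'-t''|\big),
\]
so replacing $\bar s_{t''}$ by $\bar s_{t'}$ costs $C\ell^2$ in the mean. What remains is $\frac12\int_0^T|s_t|^2dt+O(\ell^2/T^2)$.

Next, apply \eqref{itoX} to $\om$, for which $\Gc\om=2\ee\Delta\om$. Lemma \ref{l.bounds}(i) and (iv) give $\Eb|\om_t-\om_0|\leq C\ell T\sqrt\ee$ for $t\leq T$. Hence $T^2\Eb|\vartheta|\leq C\ell T^4\sqrt\ee\leq C\ell$. Altogether,
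\begin{align}\label{exp}
\Eb\,\one_{\Omega_1}\Big|T^2\big(F(\mi T^2)-1\big)-\frac12\Eb'\!\int_0^T|s_t|^2dt\Big|\leq C\ell^4 .
\end{align}
Since $\Eb|s_t|^2=\Ec/4$, we get $\Eb\,\one_{\Omega_1}|F(\mi T^2)-1|\leq C/T$. The event
\[
G=\Omega_1\cap\{|F(\mi T^2)-1|\leq T^{-1/2}\}
\]
thus satisfies $\Pb(G^c)\leq CT^{-1/2}$. On $G$ we have $\log|F|\geq\operatorname{Re}(F-1)-CT^{-1/2}|F-1|$ at $\mi T^2$. Also $\Eb|s_t|^4\leq C$, by Lemma \ref{l.bounds}(i) and the $L^4$ boundedness of $R_{ij}$. Therefore \eqref{exp} implies
\begin{align}\label{centre}
T^2\,\Eb\big[\one_G\log|F(\mi T^2)|\big]\geq T\big(\Ec/8-o(1)\big).
\end{align}

\subsubsection*{Step 3: Large real rotation rates}
Let $a$ be real with $|a|\geq\ell^3=\ee^{-1/50}$, and let $\beta_t$ solve the first equation in \eqref{ric} along $X$. By \eqref{nf} and \eqref{itoX}, the drift of $Q(m_t,\beta_t)$ before time $\tau$ is at most $C(\ell^2/a^2+\ee\ell/|a|)Q$. Moreover $Q=(1+O(\ell/|a|))|\beta|^2$. Applying this to both columns of $A$ gives
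\[
\log\Eb|A(T\wedge\tau,0)\mathsf e|^2\leq C\ell/|a|+C\ell^2T/a^2 .
\]
Because $A$ is real with determinant one, $|A\mathsf e|\geq1$. Hence $\one_G\log|F(a)|\leq\frac12\log\Eb'|A(T\wedge\tau,0)\mathsf e|^2$. By Jensen's inequality,
\[
\int_{|a|\geq\ell^3}\frac{T^4}{T^4+a^2}\,\Eb\big[\one_G\log|F(a)|\big]da\leq C\ell\log T+CT/\ell=o(T).
\]
Multiply \eqref{poisson} by $\one_G$ and take expectations. Fubini's theorem applies since $\log|F|\leq\ell T$ on $G$. The claim follows from \eqref{centre} and the last display.
\end{proof}

\section{Absence of cancellation}\label{s.canc}
We now show that the integral
\[
b(t_1,x_1)=\int K(t_1,x_1;r,y)\,b(r,y)\,dy
\]
is very unlikely to be much smaller than the supremum of its integrand.

\begin{theorem}\label{t.canc}
Assume {\rm(N2)} and let $\theta\in(0,1)$. There is $M_0$ such that the following holds for $M\geq\max\{M_0,1/\ee,|a|\}$. Let $x_1\in\Tb^2$, and let $t_0<r<t_1$ satisfy
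\[
r-t_0\geq1/M,\qquad t_1-r\geq1/M,\qquad t_1-t_0\leq M .
\]
Let $b$ solve \eqref{b} with continuous, $\Fc_{t_0}$-measurable $b(t_0)$. Then, outside an event of probability at most $M^{-20}$, the bound $\sup_{[t_0,t_1]}\|u\|_{H^6}\leq M$ implies
\begin{align}\label{canc}
\sup_y|K(t_1,x_1;r,y)|\,|b(r,y)|\leq e^{M^\theta}|b(t_1,x_1)|+e^{-M}\|b(t_0)\|_\infty .
\end{align}
\end{theorem}

\begin{proof}
Normalize $\|b(t_0)\|_\infty=1$ and fix a component $i\in\{1,2\}$. For a complex vector field $V$, let $F(V)$ be the value of $b_i(t_1,x_1)$ when $u$ is replaced by $V$ in \eqref{b} on $[t_0,t_1]$. It is holomorphic in $V$. Let $\psi(t,y)$ be the $i$-th row of $K(t_1,x_1;t,y)$, so that $F(u)=\langle\psi(t),b(t)\rangle$. It suffices to bound the probability that
\begin{align}\label{bad}
\sup_{[t_0,t_1]}\|u\|_{H^6}\leq M,\qquad\Sigma:=\sup_y|\psi(r,y)||b(r,y)|>\tfrac12\max\big\{e^{M^\theta}|F(u)|,e^{-M}\big\}.
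\end{align}
Steps 1 to 4 are deterministic and assume \eqref{bad}. They produce a variation of $u$ to which $F$ is sensitive. We use the Gaussian weight $\Gamma_t$ and the norm $[\,\cdot\,]$ of Lemma \ref{l.gauss}. Exponents $C$ in these steps are absolute constants.

\subsubsection*{Step 1: Choice of a time window}
For $\tau\in[M^{-10},2M^{-10}]$ put
\[
\Lc(\tau)=\iint|\psi(r+\tau,x)|\,\Gamma_{2\tau}(x-y)\,|b(r-\tau,y)|\,dx\,dy .
\]
By \eqref{Kp}, $\|\psi(r+\tau)\|_{L^1}\|b(r-\tau)\|_\infty\leq e^{M^2}$, so $\Lc(\tau)\leq2e^{M^2}$. By Lemma \ref{l.gauss} and \eqref{semi}, $\Sigma\leq M^C\Lc(\tau)$, so $\Lc(\tau)\geq e^{-2M}$. Divide the range of $\tau$ into $\lceil M^3\rceil$ steps of equal length $\eta$. The function $\Lc$ cannot double at every step. Hence there is a grid point $\tau$ with
\[
\Lc:=\Lc(\tau+\eta)\leq2\Lc(\tau).
\]
Put $r_\pm=r\pm\tau$ and $I=[r_--\eta,r_++\eta]$. For any composition $\Oc$ as in Lemma \ref{l.gauss} that spans $I$,
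\begin{align}\label{key}
|\langle\psi(r_++\eta),\Oc\,b(r_--\eta)\rangle|\leq C[\Oc]\,\Lc .
\end{align}

\subsubsection*{Step 2: Multipliers that remove the cancellation}
Consider the tensor
\[
H(x,y)=\psi(r_+,x)\otimes K(r_+,x;r_-,y)\otimes b(r_-,y).
\]
By Lemma \ref{l.gauss}(iii), $\|H\|_{L^1}\geq\Lc(\tau)-2e^{M^2-M^4}\geq\Lc/4$. Now express $\psi(r_+)$ and $b(r_-)$ through their values at the endpoints of $I$. The three kernels that appear, and their first derivatives, are bounded by $M^C\Gamma$. So \eqref{semi} gives $\|H\|_{C^1}\leq M^C\Lc$.

A Fej\'er mean of $H$ of order $M^C$ therefore approximates $H$ to within $\Lc/8$. It follows that some component of $H$ has a Fourier coefficient, at frequency at most $M^C$, of modulus at least $M^{-C}\Lc$. This coefficient has the form
\[
\langle\psi(r_+),\mathsf M\,\Phi(r_+,r_-)\,\mathsf M'\,b(r_-)\rangle,
\]
where $\mathsf M$ and $\mathsf M'$ are matrix units multiplied by exponentials $e^{2\pi\mi k\cdot x}$.

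Write $L_h=h\cdot\nabla+\nabla h$. By Lemma \ref{l.words}, there are products $\mathsf W$ and $\mathsf W'$, each of one to four operators $L_{e_k}$ with $|k|\leq M^C$, such that
\begin{align}\label{word}
|\langle\psi(r_+),\mathsf W\,\Phi(r_+,r_-)\,\mathsf W'\,b(r_-)\rangle|\geq M^{-C}\Lc .
\end{align}

\subsubsection*{Step 3: Realization by short pulses}
Let $L_j=L_{e_{k_j}}$, $1\leq j\leq n\leq8$, be the factors in \eqref{word} in order of application. For ordered times $r_1\leq\dots\leq r_n$ define
\[
\Psi(r_1,\dots,r_n)=\langle\psi(r_n),L_n\Phi(r_n,r_{n-1})L_{n-1}\cdots\Phi(r_2,r_1)L_1b(r_1)\rangle .
\]
We let the times belonging to $\mathsf W'$ range over $[r_-,r_-+\eta/2]$, and those belonging to $\mathsf W$ over $[r_+,r_++\eta/2]$.

Differentiation in $r_j$ replaces $L_j$ by its commutator with the generator of \eqref{b}. Each of the two groups of operators then loses at most six derivatives, so it maps $H^3$ to $H^{-3}$. The three remaining subintervals of $I$ have length at least $\eta/2$, and on each the propagator maps $H^{-3}$ to $H^3$. Lemma \ref{l.gauss}(i) and \eqref{key} show that $\Psi$ is Lipschitz with constant $M^C\Lc$. If all times are within a suitable $M^{-C}$ of $r_\pm$, then $\Psi$ has constant sign and at least half the modulus of \eqref{word}.

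Choose there consecutive, disjoint rescalings $\chi_j(t)\geq0$ of a fixed smooth bump, each of integral one. Put $h_j=\chi_j(t)e_{k_j}$. By Duhamel's formula,
\[
D^nF(u)[h_1,\dots,h_n]=(-1)^n\int\Psi(r_1,\dots,r_n)\prod_j\chi_j(r_j)\,dr_j .
\]
By polarization, the sum $h$ of some subset of the $h_j$ satisfies $|D^nF(u)[h,\dots,h]|\geq M^{-C}\Lc$.

All choices so far were made from lists of length at most $M^C$. Thus $h$, together with its window $I$, belongs to a deterministic family $\mathcal H$ with at most $M^C$ members. Each member has frequencies and $C^1_tH^8_x$ norm at most $M^C$. Fix $\rho=M^{-C}$ with $4\rho\sup_t\|h\|_{H^6}\leq1$ on $\mathcal H$. Cauchy's estimate and \eqref{key} give
\begin{align}\label{disc}
\sup_{|\xi|\leq\rho}|F(u+\xi h)|\geq M^{-C}\Lc,\qquad\sup_{|\xi|\leq4\rho}|F(u+\xi h)|\leq M^C\Lc,
\end{align}
where $\xi$ is complex.

\subsubsection*{Step 4: Correction of the high modes}
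To realize this variation by a shift of finitely many Brownian motions, we let the high modes adjust, following Foias and Prodi \cite{FP}. Let $N$ be a large fixed power of $M$, exceeding all frequencies in $\mathcal H$. Let $\Pi$ be the projection onto $|k|>N$. For any path $u$ with $\sup_t\|u\|_{H^6}\leq2M$, and for $|\xi|\leq4\rho$, define
\[
u^\xi=u+\xi h+\mathsf z,\qquad\pp_t\mathsf z=\ee\Delta\mathsf z-\Pi\big(B(u^\xi)-B(u)\big),\qquad\mathsf z(t_0)=0 .
\]
The quadratic map $B$ is bounded from $H^6$ to $H^5$, and
\[
\|e^{\ee t\Delta}\Pi\|_{H^5\to H^6}\leq C(\ee t)^{-1/2}e^{-2\ee N^2t}.
\]
Let $t_h=r_++\eta/2$, after which $h$ vanishes. On the unit ball of the norm $\sup_te^{\ee N^2(t-t_h)^+}\|\mathsf z\|_{H^6}$, the Duhamel map has size and Lipschitz constant at most $CM/(\ee N)$. So $\mathsf z$ exists, is holomorphic in $\xi$, is non-anticipating, vanishes before $r_-$, and satisfies
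\begin{align}\label{z}
\|\mathsf z(t)\|_{H^6}\leq CM^2N^{-1}e^{-\ee N^2(t-t_h)^+}.
\end{align}
Uniqueness for the high-mode equation gives $(u^\xi)^{\xi'}=u^{\xi+\xi'}$ whenever both sides are defined.

We claim that \eqref{disc} persists for $f_u(\xi)=F(u^\xi)$. By \eqref{key}, the function $\zeta\mapsto F(u+\xi h+\zeta\one_I\mathsf z)$ is bounded by $M^C\Lc$ for $|\zeta|\leq cN/M^2$. By the Schwarz lemma, adding $\one_I\mathsf z$ changes $F$ by at most $M^C\Lc/N$. Similarly, $\zeta\mapsto F(u+\xi h+\one_I\mathsf z+\zeta\one_{I^c}\mathsf z)$ is bounded by $e^{M^5}$ for $|\zeta|\leq e^{\ee N^2\eta/2}$. This follows by iterating Lemma \ref{l.gauss}(i) with $\gamma=0$. Adding $\one_{I^c}\mathsf z$ therefore changes $F$ by at most $2e^{M^5-\ee N^2\eta/2}\leq\Lc/N$. The claim follows if the power defining $N$ is large enough.

Recall that $|F(u)|\leq2e^{-M^\theta}\Sigma\leq e^{-M^\theta}M^C\Lc$. We have shown that \eqref{bad} implies $u\in\Bc_h$ for some $h\in\mathcal H$, where $\Bc_h$ is the set of paths with $\sup_t\|u\|_{H^6}\leq M$ and
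\[
0<\sup_{|\xi|\leq4\rho}|f_u|\leq M^C\sup_{|\xi|\leq\rho}|f_u|,\qquad|f_u(0)|\leq e^{-M^\theta/2}\sup_{|\xi|\leq\rho}|f_u| .
\]

\subsubsection*{Step 5: The probability of $\Bc_h$}
Condition on $\Fc_{t_0}$, so that $\Bc_h$ is a fixed Borel set of paths. Fix a path $u$ with $\sup_t\|u\|_{H^6}\leq2M$. Suppose that $u^{\xi_0}$ and $u^\xi$ lie in $\Bc_h$, where $\xi_0,\xi\in[-\rho/2,\rho/2]$. By the group property, the function $f=f_{u^{\xi_0}}$ satisfies $|f(\xi-\xi_0)|\leq e^{-M^\theta/2}\sup_{|\zeta|\leq4\rho}|f(\zeta)|$. Lemma \ref{l.cartan} then gives
\begin{align}\label{leb}
\operatorname{Leb}\{\xi\in[-\rho/2,\rho/2]:u^\xi\in\Bc_h\}\leq C\exp(-cM^\theta/\log M).
\end{align}

Now let $u$ be random and $\xi$ real. Let $\varsigma$ be the first time after $t_0$ at which $\|u\|_{H^6}\geq2M$. Until $\varsigma$, the process $u^\xi$ solves \eqref{NS} with $dW$ replaced by $dW+\mathsf g\,dt$, where
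\[
\sqrt\ee\,\sigma\mathsf g=\xi(\pp_th-\ee\Delta h)+(1-\Pi)\big(B(u^\xi)-B(u)\big).
\]
Continue it as a solution with $\mathsf g=0$, and call the result $V^\xi$. The right side above involves only modes $|k|\leq N$. Its norm is at most $M^C|\xi|$, by \eqref{z} and the Schwarz lemma. By (N2), $|\mathsf g|\leq|\xi|e^{M^{\theta/4}}$ for large $M$. Girsanov's theorem, pathwise uniqueness and Pinsker's inequality show that the laws of $u$ and $V^\xi$ differ by at most $\sqrt M|\xi|e^{M^{\theta/4}}$ in total variation.

If $V^\xi\in\Bc_h$, then $\varsigma>t_1$, because $\|V^\xi(\varsigma)\|_{H^6}\geq2M-2$ otherwise. In that case $V^\xi=u^\xi$. Averaging over $|\xi|\leq e^{-M^{\theta/2}}$ and using \eqref{leb}, we obtain
\[
\Pb(u\in\Bc_h)\leq\sqrt M\exp\big(M^{\theta/4}-M^{\theta/2}\big)+C\exp\big(M^{\theta/2}-cM^\theta/\log M\big).
\]
This decays faster than any power of $M$. Summing over $h\in\mathcal H$ and $i\in\{1,2\}$ completes the proof.
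\end{proof}

\section{Proof of the Main Theorem}\label{s.final}
Theorem \ref{t.canc} lets us add up the growth on consecutive time intervals along a single particle.

\begin{lemma}\label{l.chain}
Assume {\rm(N2)}. If $\ee$ is sufficiently small and $|a|\leq1/\ee$, then
\[
\Lambda^+(a)\geq(1-\ee)\bar g^+(a)-2\ee^{1/40}.
\]
\end{lemma}

\begin{proof}
We may assume $\bar g(a)>0$. Let $b$ solve \eqref{b} with $b(-1)=(1,0)$. By backward uniqueness \cite{LM}, $b(t)\neq0$ for all $t$. The function
\[
D(t)=U(-1,t)-\log\|b(t)\|_\infty
\]
is nondecreasing, and $D(-1)=0$. Set $S_0=T\lceil\ee^{-2}\rceil$ and $S=S_0\lceil1/\ee\rceil$. Let $\theta\in(0,1/2)$ be a small constant, chosen in Step 3.

\subsubsection*{Step 1: A particle with no cancellation}
Start $X$ at time $0$ from a measurably chosen maximum point of $|b(0,\cdot)|$. Since $u$ is divergence-free, Nash's estimate \cite{Na} gives $p(t,x;0,X_0)\leq C(1+1/(\ee t))$. Combined with Poincar\'e's inequality, it also gives $|p(S_0,x;0,X_0)-1|\leq1/2$.

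Reweight the law of $X$ by $1/p(S_0,X_{S_0};0,X_0)$. This leaves the law of $(u,W)$ unchanged, at most doubles probabilities, and makes $X_{S_0}$ uniform and independent of $(u,W)$. Each block $[jT,(j+1)T]\subset[S_0,S]$ then has the law considered in Section \ref{s.sum}. Let $G_j$ be the corresponding copy of $G$.

Call a power of two $M\geq\ee^{-5}$ \emph{admissible} if $\sup_{[-1,S]}\|u\|_{H^6}\leq M$ and, for all $r<t$ in $[0,S]\cap M^{-1}\Zb$,
\begin{align}\label{adm}
\begin{gathered}
p(t,X_t;r,X_r)\geq e^{-M^\theta},\\
|K(t,X_t;r,X_r)|\,|b(r,X_r)|\leq e^{M^\theta}|b(t,X_t)|+e^{-M}\|b(-1)\|_\infty .
\end{gathered}
\end{align}
There are at most $M^4$ such pairs. For each, the first inequality fails with probability at most $2e^{-M^\theta}$. Given $(u,W)$, the density of $X_t$ is at most $CM^2$. So, by Theorem \ref{t.canc} with $t_0=-1$, the probability that the bound on $u$ holds and the second inequality fails is at most $CM^{-18}$.

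With Lemma \ref{l.bounds}(ii), we find that $M$ is inadmissible with probability at most $C\ee^{-C_0}M^{-14}$. Here $C_0$ does not depend on $\theta$. Let $M_*$ be the least power of two from which on all are admissible. Then $\Eb M_*^4\leq C\ee^{-C_0-20}$.

\subsubsection*{Step 2: Growth along the particle}
Let $L\prec1$ be the least power of two with $L\geq3+3\sup_{[0,S]}\|\nabla u\|_\infty$. Put $D_0=D(0)-D(-1)$, so that $\|b(-1)\|_\infty\leq e^{D_0}\|b(0)\|_\infty$. Let $M$ be the least power of two with
\[
M\geq M_*+2D_0+(10SL)^2 .
\]
Set $\phi(t)=\log|b(t,X_t)|-\log\|b(0)\|_\infty$, so that $\phi(0)=0$. By \eqref{adm},
\[
e^{g_a(r,t)+\phi(r)-M^\theta}\leq e^{M^\theta+\phi(t)}+e^{-M/2}.
\]
It follows that
\begin{align}\label{step}
\phi(t)\geq\phi(r)+g_a(r,t)-3M^\theta,
\end{align}
provided the right side is at least $-M/2$.

For steps of length $1/L$, \eqref{Kp} gives $g_a\geq-\log2$. Since $4SLM^\theta<M/2$, induction shows that each such step lowers $\phi$ by at most $4M^\theta$, and that $\phi\geq-M/2$ on $[0,S]\cap L^{-1}\Zb$. On this grid, \eqref{step} therefore holds without the proviso.

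Use \eqref{step} once on each block where $G_j$ occurs, and use steps of length $1/L$ everywhere else. This gives
\[
\phi(S)\geq\sum_j\one_{G_j}g_a(jT,jT+T)-4M^\theta\mathsf n,\qquad\mathsf n=\frac ST+LS_0+LT\sum_j\one_{G_j^c}\leq3SL .
\]
By considering whether $D_0$ exceeds $(C\mathsf n/\ee)^2$, we see that $C\mathsf nD_0^\theta\leq\ee D_0+C\mathsf n(C\mathsf n/\ee)^{2\theta}$. Hence
\begin{align}\label{super}
\log\|b(S)\|_\infty-\log\|b(0)\|_\infty\geq\Xi-\ee\big(D(0)-D(-1)\big),
\end{align}
where
\[
\Xi=\sum_j\one_{G_j}g_a(jT,jT+T)-C\mathsf n\big(M_*+(SL/\ee)^2\big)^\theta\leq U(0,S).
\]

\subsubsection*{Step 3: Averaging}
Since $\Pb(G^c)^{1/2}\leq C\ee^{1/32}$ and $L\prec1$, we have $(\Eb\mathsf n^2)^{1/2}\leq C\ee^{1/36}S$. The factor $(M_*+(SL/\ee)^2)^\theta$ has root mean square at most $C\ee^{-C_1\theta}$, with $C_1$ independent of $\theta$. Fixing $\theta$ small enough, we obtain
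\[
\Eb\,\Xi\geq(S-S_0)\bar g(a)-\ee^{1/40}S .
\]

Steps 1 and 2 used only that $b(-1)$ is nonzero, continuous and $\Fc_{-1}$-measurable. We may repeat them on each interval $[iS,(i+1)S]$ with a new particle, obtaining variables $\Xi_i$ with the same bounds. Sum \eqref{super} over $0\leq i<n$. The increments of $D$ add up to at most $D(nS)$, so
\[
(1-\ee)\log\|b(nS)\|_\infty\geq\log\|b(0)\|_\infty+\sum_{i<n}\Xi_i-\ee U(-1,nS).
\]
Divide by $nS$ and take the upper limit. By parabolic smoothing over one unit of time, the left side gives at most $(1-\ee)\Lambda(a)$. On the right, $\sum_{i<n}\Xi_i\leq U(0,nS)$, and $U(0,nS)/(nS)\to\Eb\|\nabla u\|_\infty$ almost surely and in the mean. Fatou's lemma yields
\[
(1-\ee)\Lambda(a)\geq(1-S_0/S)\bar g(a)-\ee^{1/40}-\ee\,\Eb\|\nabla u\|_\infty .
\]
Since $S_0/S\leq\ee$ and $\|\nabla u\|_\infty\prec1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
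The energy inequality gives $\Lambda(a)\leq\Eb\|\nabla u\|_\infty$ for all real $a$. Part (i) follows from this bound, Lemma \ref{l.bounds}(iii), Theorem \ref{t.stab} and \eqref{scale}.

By \eqref{scale} and Lemma \ref{l.chain},
\[
\nu\int_\Rb\lambda^+d\alpha=\int_\Rb(\Lambda(a)-4\pi^2\ee)^+da\geq(1-\ee)\int_{|a|\leq\ee^{-1/50}}\bar g^+da-C\ee^{1/40-1/50}.
\]
Part (ii) now follows from Theorem \ref{t.sum}.

Finally, (ii) and (i), the latter with $\delta/4$ in place of $\delta$, give
\[
c\nu^{-1}\leq\int_\Rb\lambda^+d\alpha\leq\nu^{-1/2-\delta/4}\operatorname{Leb}(\Uc_\nu)+2\nu^{-1+3\delta/4}.
\]
Hence $\operatorname{Leb}(\Uc_\nu)\geq\nu^{-1/2+\delta}$ for small $\nu$. It follows that $\frac12\nu^{-1/2+\delta}\leq\alpha_c(\nu)\leq\nu^{-1/2-\delta}$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.main}]
We use Ruelle's unstable manifold theorem \cite[Section 6]{Ru82}. It applies to a two-sided stationary sequence of $C^2$ maps from the unit ball of a separable Hilbert space to that space, which fix $0$, have compact derivative at $0$, and have log-integrable $C^2$ norm. It provides a local manifold, tangent to the unstable Oseledets space, whose points have backward orbits that converge exponentially to $0$.

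The difference $V=v-u_\nu$ solves the linearized PE with the quadratic term $V\cdot\nabla_hV+w(V)\pp_zV$, and with no noise term. Let $\mathcal X=C([0,1];H^1)\cap L^2(0,1;H^2)$. The quadratic term is bounded from $\mathcal X\times\mathcal X$ to $L^2(0,1;L^2)$, by the anisotropic inequality \cite{CT}
\[
\|V\cdot\nabla_hV'\|^2+\|w(V)\pp_zV'\|^2\leq C\|V\|_{H^1}\|V\|_{H^2}\|V'\|_{H^1}\|V'\|_{H^2}.
\]
The linear problem is solvable in $\mathcal X$ with bound $\exp(C_{\nu,\alpha}(1+\sup_{[0,1]}\|u_\nu\|_{C^1}^2))$. By contraction, the time-one map is analytic and bounded on a ball of $H^1$ whose radius has integrable logarithm. Its derivative at $0$ is compact. Rescaling by this radius does not change the exponents and puts us in the setting of Ruelle's theorem.

The linearization preserves each vertical mode. By parabolic smoothing, its exponents in $H^1$ and $L^2$ agree. On the mode $n\geq1$ the top exponent is $\lambda(\nu,\alpha)-4\pi^2\nu(n^2-1)$, which is positive for $n\leq2\nu^{-3/4+\delta}$. So the tangent space of the unstable manifold contains at least $\nu^{-3/4+\delta}$ independent baroclinic directions.
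\end{proof}

\appendix
\section{Auxiliary lemmas}
Let $d$ be the distance on $\Tb^2$. For large $M\geq\max\{1/\ee,|a|\}$, put
\[
\Gamma_t(x-y)=\exp\big(-d(x,y)^2/(4\ee t)\big)+e^{-M^4}.
\]
The triangle and Cauchy-Schwarz inequalities give
\begin{align}\label{semi}
\Gamma_t(x-x')\,\Gamma_{t'}(x'-y)\leq3\,\Gamma_{t+t'}(x-y).
\end{align}
Consider \eqref{b} with $u$ replaced by a complex periodic field $V$ with $\sup_t\|V\|_{C^4}\leq3M$. Let $\Oc$ be a composition of its propagators, over consecutive intervals of total length $t$, and of periodic differential operators. Lift $\Oc$ to $\Rb^2$, and for $\gamma\in\Rb^2$ define
\[
\Oc_\gamma=e^{-\ee|\gamma|^2t}e^{-\gamma\cdot x}\,\Oc\,e^{\gamma\cdot x},\qquad[\Oc]=\sup_{|\gamma|\leq1/(Mt)}\|\Oc_\gamma\|_{H^{-2}(\Rb^2)\to H^2(\Rb^2)}.
\]
This is the conjugation of Davies \cite{Da}, and it respects composition.

\begin{lemma}[Gaussian bounds]\label{l.gauss}
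\begin{itemize}
\item[(i)] If $\Oc$ is a single propagator with $t\leq M^{-3}$, and $|\gamma|\leq1/(Mt)$, then
\[
\|\Oc_\gamma\|_{H^j\to H^{j'}}\leq C(\ee t)^{-(j'-j)/2},\qquad-3\leq j\leq j'\leq3 .
\]
For $\gamma=0$ the same holds on $\Tb^2$.
\item[(ii)] If $t\leq M^{-9}$, the kernel of any composition $\Oc$ on $\Tb^2$ satisfies $|\Oc(x,y)|\leq C[\Oc]\,\Gamma_t(x-y)$.
\item[(iii)] If $\|u\|_{C^1}\leq M$ and $t\leq M^{-9}$, then $\Gamma_t(x-y)\leq|K(t,x;0,y)|+2e^{-M^4}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The operator $\Oc_\gamma$ is the propagator of
\[
\pp_tf=\ee\Delta f+2\ee\gamma\cdot\nabla f-V\cdot\nabla f-(\gamma\cdot V+\nabla V+aJ)f .
\]
The first two terms generate a translated heat semigroup. Multiplication by a $C^3$ function is bounded on $H^j$ for $|j|\leq3$, and $t(M^2/\ee+M|\gamma|+M)\leq C$. The usual parabolic energy and smoothing estimates give the claim.

(ii) Since $H^2(\Rb^2)\subset L^\infty$, the kernel on $\Rb^2$ is at most $C[\Oc]\exp(\ee|\gamma|^2t+\gamma\cdot(x-y))$. We optimize over $|\gamma|\leq1/(Mt)$. The exponential is then $e^{-|x-y|^2/(4\ee t)}$ if $|x-y|\leq2\ee/M$, and at most $e^{-|x-y|/(2Mt)}$ otherwise. In the sum over lattice translates, at most one term is of the first kind. The others contribute at most $Ce^{-\ee/(M^2t)}\leq e^{-M^4}$.

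(iii) We may assume that $d=d(x,y)\leq2M^2\sqrt{\ee t}$. Lift to $\Rb^2$ with $|x-y|=d$. By Girsanov's theorem, $p$ is at least the heat kernel times the mean of
\[
\exp\Big(\frac1{2\ee}\int_0^tu\cdot dX-\frac1{4\ee}\int_0^t|u|^2dt'\Big)
\]
over the Brownian bridge from $y$ to $x$. The drift of this bridge has expected total variation at most $d+C\sqrt{\ee t}$. Jensen's inequality gives
\[
p\geq\frac1{4\pi\ee t}\exp\Big(-\frac{d^2}{4\ee t}-\frac{M(d+C\sqrt{\ee t})}{2\ee}-\frac{M^2t}{4\ee}\Big)\geq2e^{-d^2/(4\ee t)}.
\]
Now apply \eqref{Kp}.
\end{proof}

\begin{lemma}\label{l.words}
Let $n\in\Zb^2$ and let $E$ be a $2\times2$ matrix unit. Multiplication by $e^{2\pi\mi n\cdot x}E$ is a linear combination of boundedly many products of one to four operators $L_{e_k}=e_k\cdot\nabla+\nabla e_k$. The frequencies $k$ and the coefficients are bounded by $C(1+|n|)^C$.
\end{lemma}

\begin{proof}
With $[h,g]=h\cdot\nabla g-g\cdot\nabla h$, a direct computation gives
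\[
L_hL_g-L_gL_h-L_{[h,g]}=2(\nabla h\nabla g-\nabla g\nabla h).
\]
Take the divergence-free fields $h=k^\perp e^{2\pi\mi k\cdot x}$ and $g=l^\perp e^{2\pi\mi l\cdot x}$, with $k+l=n\neq0$. The right side is then
\[
8\pi^2(k^\perp\cdot l)\,e^{2\pi\mi n\cdot x}J(kl^T+lk^T).
\]
For $k=n^\perp$, $-n^\perp$ and $2n+n^\perp$ we have $|k^\perp\cdot l|=|n|^2$. In the orthonormal basis along $(n,n^\perp)$, the corresponding matrices $|n|^{-2}(kl^T+lk^T)$ are
\[
\begin{pmatrix}0&1\\1&-2\end{pmatrix},\qquad\begin{pmatrix}0&-1\\-1&-2\end{pmatrix},\qquad\begin{pmatrix}-4&-3\\-3&-2\end{pmatrix}.
\]
They span the symmetric matrices, and $J$ maps these onto the traceless matrices. So $e^{2\pi\mi n\cdot x}Z$ is a combination of products of one or two operators whenever $n\neq0$ and $Z$ is traceless. To finish, note that products of two traceless matrices span all matrices, and that every frequency is a sum of two nonzero ones.
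\end{proof}

The last lemma is a standard consequence of Jensen's formula and Cartan's estimate.

\begin{lemma}[{\cite[Lecture 11]{Le}}]\label{l.cartan}
Let $f$ be holomorphic on $|\xi|\leq4\rho$, with $0<\sup_{|\xi|\leq4\rho}|f|\leq P\sup_{|\xi|\leq\rho}|f|$ for some $P\geq2$. There are absolute constants $c,C>0$ such that, for $0<\kappa<1$,
\[
\operatorname{Leb}\Big\{\xi\in[-\rho,\rho]:|f(\xi)|\leq\kappa\sup_{|\zeta|\leq4\rho}|f(\zeta)|\Big\}\leq C\rho\,\kappa^{c/\log P}.
\]
\end{lemma}

\section{Bounds on the solutions}
\begin{lemma}\label{l.bounds}
Assume {\rm(N1)}. Stationary solutions of \eqref{NS} satisfy the following, for all $j\geq0$, all even $q\geq2$ and all $\delta>0$.
\begin{itemize}
\item[(i)] $\Eb\|\om\|^2=\Ec$, $\ \Eb\|\nabla\om\|^2\leq C$, and $\Eb\|\om\|_{L^q}^q\leq C_q$.
\item[(ii)] $\Eb\sup_{[0,1]}\|u\|_{H^j}^q\leq C\ee^{-C}$, where $C$ depends on $j$ and $q$.
\item[(iii)] $\sup_{0\leq t\leq\ee^{-4}}\big(\|\nabla u\|_\infty+\ee^{j/2}\|\nabla^j\om\|_\infty\big)\prec1$.
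\item[(iv)] $\ee\,\Eb\|\Delta\om\|^2=O(\ee^{-\delta})$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are standard \cite{KS}, and we recall why. The first two statements in (i) are the balances of energy and enstrophy. It\^o's formula and stationarity give $\Eb\int\om^{q-2}|\nabla\om|^2\leq C\,\Eb\int\om^{q-2}$. Since $\om$ has mean zero, $\int\om^q\leq C_q\int\om^{q-2}|\nabla\om|^2$, and the third statement follows. Part (ii) follows from (i), It\^o's formula, and the interpolation bound
\[
|\langle B(u),u\rangle_{H^j}|\leq\frac\ee2\|\nabla u\|_{H^j}^2+C\ee^{-C}(1+\|\om\|)^C .
\]

By (ii) and the equation, the $C^{1/4}([0,1]\times\Tb^2)$ norm of any space derivative of $u$ has moments that are polynomial in $1/\ee$. On this domain,
\[
\|f\|_\infty\leq C\|f\|_{L^q}^{1-\vartheta}\|f\|_{C^{1/4}}^\vartheta,\qquad\vartheta=\frac{12}{12+q}.
\]
Taking $q$ large, and then summing high moments over unit time intervals, reduces (iii) to $L^q$ bounds at a fixed time. For $\nabla u$ and $\om$ these follow from (i). It remains to prove that
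\[
Y_j:=\ee^{j/2}\big(\Eb\|\nabla^j\om\|_{L^q}^q\big)^{1/q}=O(\ee^{-\delta})\quad\text{for all }q\text{ and }\delta .
\]

We induct on $j\geq1$. Let $Z=\ee^{1+jq/2}\sum\Eb\int\phi^{q-2}|\nabla\phi|^2$, where $\phi$ runs over the derivatives of $\om$ of order $j$. Integrating by parts once in $\int\phi^q$ and applying H\"older's inequality gives
\[
Y_j^{q+2}\leq CY_{j-1}^2Z .
\]
On the other hand, It\^o's formula and stationarity give
\[
Z\leq C\ee^{jq/2}\sum_{i=1}^j\Eb\int|\nabla^iu|\,|\nabla^{j-i+1}\om|\,|\nabla^j\om|^{q-1}+CY_j^{q-2}\leq C\ee^{-\delta}(Y_j^q+1).
\]
For $i\geq2$ we used the induction hypothesis in $L^{2q}$. For $i=1$ we used $\|\nabla u\|_\infty\prec1$, together with (ii) on the event $\{\|\nabla u\|_\infty>\ee^{-\delta}\}$, whose probability is smaller than any power of $\ee$. The two inequalities close the induction.

Finally, the balance for $\|\nabla\om\|^2$ gives $\ee\,\Eb\|\Delta\om\|^2\leq\Eb\big[\|\nabla u\|_\infty\|\nabla\om\|^2\big]+C\ee$. Splitting on the same event and using (i) proves (iv).
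\end{proof}

\end{document}
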